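\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}

\title{Convergence to traveling fronts guided by the environment for the Fisher-KPP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Fisher-KPP equation with a confining term,
$$
\partial_t u-\Delta u=f(u)-\alpha g(y)u,\qquad (x,y)\in\R\times\R^{N-1},
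$$
where $g(y)\to+\infty$ as $|y|\to\infty$. Berestycki and Chapuisat constructed traveling fronts of every speed $c\ge c^*$ and found the spreading speed of compactly supported data. Under their hypotheses, with $f$ only $C^1$ and $g$ only continuous, we prove that the front of each speed is unique up to translation and we determine its domain of attraction. A solution converges to the front of speed $c$ if and only if it spreads at speed $c$, and this is equivalent to an explicit condition on the tail of the initial datum. For localized data, the position of the front is $c^*t-\frac{3}{c^*}\ln t+x_\infty+o(1)$ if and only if $\int_0^1(f'(0)s-f(s))s^{-2}|\ln s|\,ds<\infty$. The main tool is a substitute for the one-dimensional intersection principle, obtained by making two Feynman-Kac paths cross.
\end{abstract}

\section{Introduction}

The subject of this paper is the large time behavior of the bounded non-negative solutions of
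\begin{equation}\label{main}
\partial_t u-\Delta u=f(u)-\alpha g(y)u,\qquad (x,y)\in\R\times\R^{N-1},\quad N\ge2 .
\end{equation}
Here $\alpha>0$, and $f$ is a $C^1$ function of Fisher-KPP type:
\begin{equation}\label{hypf}
\begin{gathered}
f(0)=f(1)=0,\qquad f>0\text{ on }(0,1),\qquad f\le0\text{ on }[1,\infty),\\
s\mapsto f(s)/s\ \text{ is decreasing on }(0,1].
\end{gathered}
\end{equation}
The function $g$ is continuous, vanishes at $0$, is positive elsewhere and tends to $+\infty$ at infinity.

Berestycki and Chapuisat \cite{BC} proposed \eqref{main} as a model for a population structured by a position $x$ and a trait $y$, in which the last term penalizes departures from the optimal trait. They proved that, for $\alpha$ below a threshold $\alpha_0$, the speeds of traveling fronts form a half-line $[c^*,\infty)$, and compactly supported data lying below the stationary state spread at speed $c^*$. This locates the invasion up to an error $o(t)$. It leaves open the uniqueness of the fronts and the question of which solutions approach them. We answer both questions without adding any hypothesis.

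On the line, convergence to a front goes back to Kolmogorov, Petrovskii and Piskunov \cite{KPP}. After the work of Uchiyama \cite{U}, Bramson \cite{B78,B83} found the logarithmic delay and characterized the domain of attraction of each front, and Lau \cite{Lau} gave an analytic approach based on counting intersections. One-dimensional periodic media are treated in \cite{DGM,G,HNRR2}, for step data or rapidly decaying data. Analytic proofs of Bramson's expansion are given in \cite{HNRR1,NRR}.

Less is known when there is a cross section. In cylinders with bounded section, uniqueness of fronts is due to Berestycki and Nirenberg \cite{BN}. Stability was studied by Mallordy and Roquejoffre \cite{MR}, and Hamel and Roques \cite{HR} proved convergence to KPP fronts, the minimal one included, for data having the same tail as the front. These works rely on exact exponential asymptotics and need more than $C^1$ regularity at $u=0$. For pushed fronts, see \cite{R,MN}. Hou, Ren and Song \cite{HRS} obtained convergence from Heaviside type data for the systems attached to branching Brownian motions with finitely many types. For a variant of \eqref{main} with non-local competition, uniqueness of fronts is proved in \cite{BJS}. To our knowledge, the full domain of attraction of a KPP front had not been determined for an equation with a heterogeneous cross section, bounded or not.

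Equation \eqref{main} presents three difficulties. Intersections cannot be counted. The fronts have no universal asymptotics when $f$ is only $C^1$, as the examples of Bouin and Henderson \cite{BoH} show. Finally the section is unbounded, and $g$ may grow arbitrarily slowly.

We keep the scheme of \cite{Lau,G}, in which a solution is compared in steepness with fronts of nearby speeds and with the solution issued from a step. The new ingredient is an inequality, Proposition~\ref{crossing}, which gives such comparisons in any dimension with the loss of a constant factor. A Liouville theorem then removes the loss. The link between crossing paths and order properties in dimension one is due to Karlin and McGregor \cite{KM}, and the use of the Feynman-Kac formula for KPP equations to McKean \cite{McK} and Bramson \cite{B83}. Liouville theorems for solutions trapped between two fronts appear in \cite{BH,HNRR2}. For the homogeneous equation with a concave $C^2$ reaction, entire solutions were recently classified in \cite{GWZ}. Those results do not apply to \eqref{main}, and we do not use them.

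\begin{notation}
Let $\lambda_\alpha$ be the principal eigenvalue of $-\Delta_y+\alpha g-f'(0)$ in $\R^{N-1}$, and let $\varphi>0$ be its eigenfunction with $\int\varphi^2=1$. We always assume $\alpha<\alpha_0$, which means $\lambda_\alpha<0$; otherwise all solutions tend to $0$ \cite{BC}. We set
$$
c^*=2\sqrt{-\lambda_\alpha},\qquad \gamma_c=\tfrac12\Big(c-\sqrt{c^2-(c^*)^2}\Big)\quad(c\ge c^*).
$$
We write $V(y)$ for the unique positive bounded stationary solution independent of $x$. A \emph{front of speed $c$} is a bounded function $U\ge0$ such that $U(x-ct,y)$ solves \eqref{main}, with $U(-\infty,\cdot)=V$ and $U(+\infty,\cdot)=0$ uniformly in $y$. Initial data $u_0$ are non-negative, non-zero elements of $L^\infty(\R^N)$. For the corresponding solution $u$ and for $0<\theta<V(0)$, we put
$$
m_\theta(t)=\sup\{x:\ u(t,x,0)\ge\theta\},\qquad
J(x)=\int_x^{\infty}\!\!\int_{\R^{N-1}}u_0(x',y)\varphi(y)\,dy\,dx'\in[0,\infty].
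$$
\end{notation}

Our first result completes the existence theorem of \cite{BC}.

\begin{theorem}\label{thmU}
For each $c\ge c^*$, the front of speed $c$ is unique up to translation in $x$, and it is decreasing in $x$.
\end{theorem}

Let $U_c$ be the front of speed $c$ with $U_c(0,0)=V(0)/2$. The main theorem describes its domain of attraction.

\begin{theorem}\label{thmCV}
Let $c\ge c^*$ and $0<\theta<V(0)$. For every initial datum $u_0$, the following properties are equivalent.
\begin{itemize}
\item[(a)] There is a function $m(t)$ such that
$$
\lim_{t\to\infty}\ \sup_{x\ge0,\ y\in\R^{N-1}}\big|u(t,x,y)-U_c(x-m(t),y)\big|=0 .
$$
\item[(b)] $m_\theta(t)/t\to c$ as $t\to\infty$.
\item[(c)] The initial datum satisfies
$$
\limsup_{x\to+\infty}\frac{\ln J(x)}{x}\le-\frac{c^*}{2}\quad\text{if }c=c^*,\qquad
\lim_{x\to+\infty}\frac{\ln J(x)}{x}=-\gamma_c\quad\text{if }c>c^* .
$$
\end{itemize}
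\end{theorem}

Thus every solution that has a spreading speed also has a limiting shape. By symmetry in $x$, a compactly supported datum splits into two minimal fronts, with uniform convergence in $\R^N$.

Condition (c) requires no pointwise decay of $u_0$. For example, take $g(y)=|y|^2$, so that $\varphi$ is a multiple of $e^{-\sqrt\alpha|y|^2/2}$, and $u_0=\one_{\{|y|^2\ge kx\}}$ with $k>0$. The solution converges to $U_{c^*}$ if $k\sqrt\alpha\ge c^*$. Otherwise it converges to the faster front with $\gamma_c=k\sqrt\alpha/2$. In terms of the model, very poorly adapted individuals far ahead of the invasion can decide its speed.

The last result gives the position of the front.

\begin{theorem}\label{thmB}
Assume that $u_0$ vanishes for large $x$, so that (a) holds with $c=c^*$. If
\begin{equation}\label{dini}
\int_0^1\frac{f'(0)s-f(s)}{s^2}\,|\ln s|\,ds<\infty,
\end{equation}
then there is $x_\infty\in\R$ such that
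$$
m(t)=c^*t-\frac{3}{c^*}\ln t+x_\infty+o(1)\qquad\text{as }t\to\infty .
$$
If \eqref{dini} fails, then $m(t)-c^*t+\frac3{c^*}\ln t\to-\infty$.
\end{theorem}

Condition \eqref{dini} holds when $f$ is $C^{1,\delta}$ near $0$. If $f'(0)-f(s)/s$ behaves like $|\ln s|^{1-r}$, it reads $r>3$. This is the threshold found on the line, for that family and with an error $O(1)$, in \cite{BHR,BoH}. It is also the analogue of the $L\log^2L$ condition for branching processes \cite{YR,A}. The monotonicity of $f(s)/s$ is essential in our proofs, and we do not treat the positive and bistable non-linearities also considered in \cite{BC}.

Section~\ref{s:prelim} contains the estimates in the cross section. The crossing inequality is proved in Section~\ref{s:cross} and the Liouville theorem in Section~\ref{s:liouville}. Section~\ref{s:speed} shows that (b) and (c) are equivalent. Theorems~\ref{thmU} and~\ref{thmCV} are proved in Section~\ref{s:cv}, and Theorem~\ref{thmB} in Section~\ref{s:position}.

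\section{Preliminary results}\label{s:prelim}

\subsection{Known results and normalization}

We use the following facts from \cite[Sections 2--5]{BC}.

\begin{theorem}[Berestycki and Chapuisat]\label{known}
\leavevmode
\begin{itemize}
\item[(i)] The only bounded non-negative solutions of $\Delta_yv+f(v)-\alpha gv=0$ are $0$ and $V$. One has $0<V\le1$, and $V$ decays exponentially.
\item[(ii)] For every $c\ge c^*$ there is a front of speed $c$ which is non-increasing in $x$.
\item[(iii)] If $u_0$ is continuous and compactly supported with $u_0<V$, then $\sup_{|x|<ct,\,y}|u(t,x,y)-V(y)|\to0$ as $t\to\infty$, for $0<c<c^*$.
\end{itemize}
\end{theorem}

The eigenfunction $\varphi$ is also bounded and decays exponentially, by \cite[Theorem 2.1]{BC}. A front as in (ii) is called \emph{monotone}. By the strong maximum principle, monotone fronts are positive and strictly decreasing in $x$, and $\max V<1$.

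After a parabolic change of scale, which preserves all the hypotheses and \eqref{dini}, \emph{we assume that $\lambda_\alpha=-1$}. Then $c^*=2$, and $\gamma_c$ is the root in $(0,1]$ of $c(\gamma)=c$, where
$$
c(\mu)=\mu+1/\mu .
$$
Set $q=\alpha g$, $r(s)=f(s)/s$, $r(0)=f'(0)$, and $a(s)=f'(0)-r(s)$. The function $a$ is continuous and non-negative on $[0,\infty)$, vanishes at $0$ and increases on $[0,1]$. The operator $H=-\Delta_y+q-f'(0)+1$ has compact resolvent, and its lowest eigenvalue $0$ is simple, with $H\varphi=0$. Equation \eqref{main} reads
$$
\partial_tu=\partial_{xx}u-Hu+u-a(u)u .
$$

Solutions are bounded, non-negative and mild. They belong to $W^{1,2}_{p,loc}$ for all $p<\infty$, so bounded families are locally compact. An \emph{entire solution} is defined for all $t\in\R$ and takes values in $[0,1]$. The \emph{step solution} $u_\star$ has initial datum $\one_{\{x\le0\}}$. The letter $B$ denotes an arbitrary open ball of $\R^{N-1}$ centered at $0$, on which constants may depend. For a function $w(t,x,y)$ we write
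$$
\ov w(t,x)=\sup_{y\in\R^{N-1}}w(t,x,y),\quad \un w(t,x)=\inf_{y\in B}w(t,x,y),\quad w^\circ(t,x)=w(t,x,0).
$$

Let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ and $S=e^{\Delta_y-q}$. Since $q\to+\infty$, the Feynman-Kac formula shows that $S1(y)\to0$ as $|y|\to\infty$. Every solution satisfies
\begin{equation}\label{ydecay}
u(t,x,y)\le e^{f'(0)}\,S1(y)\,\big(G_1*\ov u(t-1,\cdot)\big)(x).
\end{equation}
The solution with constant datum $\max(1,\|u_0\|_\infty)$ decreases to $V$, uniformly by \eqref{ydecay}. Also $u(1,\cdot)>0$ lies above a datum as in Theorem~\ref{known}(iii). Hence, for every $u_0$ and every $L>0$,
\begin{equation}\label{hair}
\limsup_{t\to\infty}\ \sup_{\R^N}(u-V)\le0,\qquad \lim_{t\to\infty}\ \sup_{|x|\le L,\,y}|u-V|=0 .
\end{equation}
In particular $u\le1$ for large $t$.

For large $C$ we have $(\partial_t+H)\big(e^{-t}+C(1-e^{-t})\varphi\big)=e^{-t}(q-f'(0)+C\varphi)\ge0$. Therefore
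\begin{equation}\label{semigroup}
e^{-tH}1\le e^{-t}+C\varphi\qquad(t\ge0).
\end{equation}
Finally, the projection $P(t,x)=\int u(t,x,y)\varphi(y)\,dy$, with initial value $P_0$, solves
\begin{equation}\label{eqP}
\partial_tP=\partial_{xx}P+(1-b)P,\qquad b=\frac1P\int a(u)u\varphi\,dy .
\end{equation}
We have $0\le b\le K_0$ for a constant $K_0$ depending on $\|u_0\|_\infty$, so that
\begin{equation}\label{heat}
e^{-K_0t}\,G_t*P_0\le P(t,\cdot)\le e^t\,G_t*P_0 .
\end{equation}

\subsection{Estimates in the cross section}

Under the probability $\PP$, let $X$ and $Y$ be independent Brownian motions with generators $\partial_{xx}$ and $\Delta_y$. Given a bounded measurable function $\rho(s,y)$, define
$$
Q_{s,s'}\psi(y)=\E\Big[e^{\int_s^{s'}(\rho(\sigma,Y_\sigma)-q(Y_\sigma))d\sigma}\,\psi(Y_{s'})\ \Big|\ Y_s=y\Big].
$$
These operators preserve positivity, and $Q_{s,s''}=Q_{s,s'}Q_{s',s''}$. The next lemma is close in spirit to the theory of exponential separation \cite{HP}. We need its constant to be independent of both $T$ and $\rho$.

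\begin{lemma}\label{section}
Given $K,M>0$, there is $C$ such that, for $|\rho|\le K$, $T\ge0$ and bounded $\psi\ge0$,
\begin{align}
Q_{0,T}1&\le C\,Q_{0,T}\one_B\quad\text{in }B,\label{Q1}\\
\|Q_{0,T}\psi\|_\infty&\le C\inf_BQ_{0,T}\psi+Ce^{-MT}\|\psi\|_\infty .\label{Q2}
\end{align}
\end{lemma}

\begin{proof}
Over a time at most $1$, a path started in $B$ stays in $2B$ and ends in $B$ with a probability bounded from below. So there is $k\in(0,1)$, depending only on $K$, $B$ and $q$, such that
\begin{equation}\label{stay}
Q_{s,s'}\one_B\ge k\one_B\qquad\text{for }0\le s'-s\le1 .
\end{equation}
Let $\ep=\min(k/2,e^{-M})$. There is $C_\ep$ such that every $Q=Q_{s,s+1}$ satisfies
\begin{equation}\label{onestep}
Q1\le\ep+C_\ep Q\one_B\ \text{ in }\R^{N-1},\qquad
\|Q\psi\|_\infty\le\ep\|\psi\|_\infty+C_\ep\inf_BQ\psi .
\end{equation}
Indeed $e^{-K}S\le Q\le e^KS$, and the kernel of $S$ is bounded and has a positive lower bound on bounded sets. The first inequality follows because $S1\to0$ at infinity. For the second, note that $\|S\one_{\{|y|>R\}}\|_\infty\to0$ as $R\to\infty$: use the decay of $S1$ where $|y|\ge R/2$, and the Gaussian bound elsewhere. For a large $R$ we get $\|Q\psi\|_\infty\le\ep\|\psi\|_\infty+C\int_{|y|\le R}\psi$, and this integral is at most $C_R\inf_BQ\psi$.

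For $T\ge1$, the first inequality in \eqref{onestep} gives $Q_{0,T}1\le\ep Q_{0,T-1}1+C_\ep Q_{0,T}\one_B$. By \eqref{stay}, $Q_{0,T}\one_B\ge kQ_{0,T-1}\one_B$. So $R_T=\sup_B(Q_{0,T}1/Q_{0,T}\one_B)$ satisfies $R_T\le\frac12R_{T-1}+C_\ep$. As $R_T\le e^K/k$ for $T\le1$, this proves \eqref{Q1}.

Let $n=\lfloor T\rfloor$ and $\psi_j=Q_{n-j,T}\psi$ for $0\le j\le n$. By \eqref{stay}, $\inf_B\psi_j\le k^{j-n}\inf_B\psi_n$. Iterating the second inequality in \eqref{onestep}, we obtain
$$
\|\psi_n\|_\infty\le\ep^ne^K\|\psi\|_\infty+C_\ep\sum_{j=1}^n(\ep/k)^{n-j}\inf_B\psi_n ,
$$
which implies \eqref{Q2}.
\end{proof}

Let $u$ be a solution on $[t-T,t]$, and start $(X,Y)$ from $(x,y)$. For $0\le s\le T$ set
$$
\Gamma_s=(t-s,X_s,Y_s),\qquad \mathcal E^u_s=\exp\int_0^s\big(r(u(\Gamma_\sigma))-q(Y_\sigma)\big)\,d\sigma .
$$
By the Feynman-Kac formula, $\mathcal E^u_su(\Gamma_s)$ is a bounded martingale. Conditionally on $X$, expectations with weight $\mathcal E^u$ are given by the operators $Q$ with $\rho(s,y)=r(u(t-s,X_s,y))$.

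\begin{corollary}\label{harnack}
For every initial datum and every $M>0$, there is $C$ such that
\begin{equation}\label{H1}
\ov u\le C\un u+Ce^{-Mt}\quad\text{and}\quad \ov u\le CP+Ce^{-Mt}\qquad(t>0,\ x\in\R).
\end{equation}
There is $C_0\ge1$ such that, if $v$ is an entire solution or the step solution,
\begin{equation}\label{H2}
\ov v\le C_0\,\un v .
\end{equation}
\end{corollary}

\begin{proof}
We have $u(t,x,\cdot)=\E[Q_{0,t}u_0(X_t,\cdot)]$, the expectation being over $X$. Averaging \eqref{Q2} gives the first inequality in \eqref{H1}. The second follows from $P\ge\un u\int_B\varphi$. For an entire solution, apply this on $[t-T,t]$ with $K=f'(0)$ and $M=1$, and let $T\to\infty$. For the step solution, $\psi=u_0(X_t,\cdot)$ is constant, so $\inf_BQ_{0,t}\psi\ge k^{t+1}\|\psi\|_\infty$ by \eqref{stay}. With $M=|\ln k|$, this absorbs the last term of \eqref{Q2}.
\end{proof}

\subsection{Comparison along paths}

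In this subsection all solutions are defined on $[t-T,t]$ and take values in $[0,1]$.

\begin{lemma}\label{mart}
If $u,v,v_1,v_2$ are solutions, then $\mathcal E^u_s\min(u,v)(\Gamma_s)$ is a supermartingale and $\mathcal E^u_s(v_1-v_2-u)^+(\Gamma_s)$ is a submartingale.
\end{lemma}

\begin{proof}
Let $d=u-v$ or $d=v_1-v_2-u$, and let $F=(\partial_t-\Delta+q-r(u))d$. We claim that $F\le0$ where $d>0$. In the first case $F=v(r(u)-r(v))$ and $u>v$. In the second case $v_1>v_2$ and $v_1>u$, so
$$
F=v_1\big(r(v_1)-r(u)\big)-v_2\big(r(v_2)-r(u)\big)\le(v_1-v_2)\big(r(v_1)-r(u)\big)\le0 .
$$
Now $\mathcal E^u_sd(\Gamma_s)+\int_0^s\mathcal E^u_\sigma F(\Gamma_\sigma)d\sigma$ is a bounded martingale. By Tanaka's formula, $\mathcal E^u_sd^+(\Gamma_s)$ is a submartingale. It remains to write $\min(u,v)=u-(u-v)^+$.
\end{proof}

When $u(t,x,y)>0$, let $\PP^u=\PP^u_{t,x,y}$ be the probability with density $\mathcal E^u_Tu(\Gamma_T)/u(t,x,y)$ with respect to $\PP$, and let $\E^u$ be its expectation.

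\begin{lemma}\label{stop}
Let $y\in B$, let $\tau\le T$ be a stopping time for the filtration of $X$, and let $w\ge0$ be bounded. There is $C_1\ge1$, depending only on $f'(0)$, $q$ and $B$, with the following properties. If $\mathcal E^u_sw(\Gamma_s)$ is a supermartingale, then
\begin{equation}\label{super}
\E^u\Big[\frac{\un w}{\ov u}(t-\tau,X_\tau)\Big]\le C_1\,\frac wu(t,x,y).
\end{equation}
If it is a submartingale and $u$ is a positive entire solution, then
\begin{equation}\label{sub}
\frac wu(t,x,y)\le C_1\,\E^u\Big[\frac{\ov w}{\un u}(t-\tau,X_\tau)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Barred functions are evaluated at $(t-\tau,X_\tau)$, so they depend on $X$ only. Conditionally on $X$ the time $\tau$ is fixed, and \eqref{Q1} gives $\E[\mathcal E^u_\tau\,|\,X]\le C_1\E[\mathcal E^u_\tau\one_B(Y_\tau)\,|\,X]$. By optional stopping, in the first case,
\begin{align*}
u(t,x,y)\,\E^u[\un w/\ov u]&=\E[\mathcal E^u_\tau u(\Gamma_\tau)\,\un w/\ov u\,;\ \ov u>0]\le\E[\mathcal E^u_\tau\un w]\\
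&\le C_1\E[\mathcal E^u_\tau\one_B(Y_\tau)\un w]\le C_1\E[\mathcal E^u_\tau w(\Gamma_\tau)]\le C_1w(t,x,y).
\end{align*}
In the second case,
$$
w(t,x,y)\le\E[\mathcal E^u_\tau\ov w]\le C_1\E[\mathcal E^u_\tau\one_B(Y_\tau)\ov w]\le C_1\E[\mathcal E^u_\tau u(\Gamma_\tau)\,\ov w/\un u],
$$
and the last expectation equals $u(t,x,y)\E^u[\ov w/\un u]$.
\end{proof}

\begin{corollary}\label{future}
Let $v$ be an entire solution, and let $u$ be a positive entire solution or a translate of the step solution which is positive at time $t_0$. If $v^\circ(t_0,\cdot)\ge\delta u^\circ(t_0,\cdot)$ with $0<\delta\le1$, then $v^\circ(t,\cdot)\ge\delta C_0^{-2}C_1^{-1}u^\circ(t,\cdot)$ for all $t\ge t_0$.
\end{corollary}

\begin{proof}
By \eqref{H2}, $w=\min(u,v)$ satisfies $\un w\ge\delta C_0^{-2}\,\ov u$ at time $t_0$. Apply \eqref{super} with $y=0$ and $\tau=t-t_0$.
\end{proof}

\section{Crossing of paths. Comparison of steepness.}\label{s:cross}

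This section provides the replacement for the intersection principle. It is expressed through the following weak notion of steepness.

\begin{definition}
Let $F$ and $G$ be positive functions on $\R$, and let $\kappa>0$. We say that $F$ is \emph{$\kappa$-steeper} than $G$ if
$$
\frac{G(x+h)}{F(x)}+\frac{F(x')}{G(x'+h)}\ge\kappa\qquad\text{for all }x'<x\text{ and }h\in\R .
$$
\end{definition}

In words, $F$ cannot be much smaller than a translate of $G$ at one point and much larger at a point further right. The property passes to positive pointwise limits.

\begin{proposition}\label{crossing}
Let $u,v$ be solutions on $[t-T,t]$ with values in $[0,1]$, positive at time $t$, and let $w=\min(u,v)$. Let $X$ and $X'$ be independent, distributed as the first coordinate under $\PP^u_{t,x,0}$ and $\PP^v_{t,x',0}$ respectively. Let $\tau$ be their first meeting time, with $\tau=T$ if they do not meet, and set
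$$
D=\frac{\un w}{\ov u}(t-\tau,X_\tau)+\frac{\un w}{\ov v}(t-\tau,X'_\tau).
$$
Then the expectation of $D$ is at most
$$
C_1\Big(\frac{v^\circ(t,x)}{u^\circ(t,x)}+\frac{u^\circ(t,x')}{v^\circ(t,x')}\Big).
$$
Moreover $D\ge1/\Lambda$ if $X_\tau=X'_\tau$ and the inequalities $\ov u\le\Lambda\un u$ and $\ov v\le\Lambda\un v$ hold at $(t-\tau,X_\tau)$.
\end{proposition}

\begin{proof}
For each fixed path $X'$, $\tau$ is a stopping time of $X$. By Lemma~\ref{mart} and \eqref{super}, the first term of $D$ has expectation at most $C_1v^\circ(t,x)/u^\circ(t,x)$. The second term is treated by exchanging the two paths. Under the last assumptions, $\un w=\min(\un u,\un v)\ge\min(\ov u,\ov v)/\Lambda$ at the meeting point, so one of the two terms is at least $1/\Lambda$.
\end{proof}

\begin{corollary}\label{step}
Let $\kappa_0=1/(C_0C_1)$. For every positive entire solution $v$, every $t\in\R$ and every $T>0$, the function $u_\star^\circ(T,\cdot)$ is $\kappa_0$-steeper than $v^\circ(t,\cdot)$.
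\end{corollary}

\begin{proof}
After translating $v$, we may take $t=T$ and $h=0$. Apply Proposition~\ref{crossing} with $u=u_\star$ and $x'<x$. If the paths meet, then $D\ge1/C_0$ by \eqref{H2}. Otherwise $X'_T<X_T$, and $X_T\le0$ almost surely because the density of $\PP^{u_\star}$ vanishes when $X_T>0$. In that case $u_\star(0,X'_T,\cdot)=1$, and the second term of $D$ equals $\un v/\ov v\ge1/C_0$. So $D\ge1/C_0$ almost surely.
\end{proof}

For other pairs of solutions, the paths will cross because their velocities differ. The velocities are identified by the next lemma.

\begin{lemma}\label{drift}
Let $u$ be a positive solution on $[t-T,t]$ with values in $[0,1]$. Assume that $\ov u(t-T,x')\le Ae^{-\mu x'}+A'$ for all $x'\in\R$, where $\mu>0$ and $A,A'\ge0$. Then, for $\ep>0$,
$$
\PP^u_{t,x,0}\Big(\sup_{s\le T}|X_s-x+2\mu s|>\ep T\Big)\le\frac{C}{u^\circ(t,x)}\Big(Ae^{-\mu x+\mu c(\mu)T-\ep^2T/4}+A'e^T\Big),
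$$
where $C$ depends only on the equation.
\end{lemma}

\begin{proof}
Call this event $\Omega$. By \eqref{semigroup}, $\E[\mathcal E^u_T\,|\,X]\le e^T(e^{-TH}1)(0)\le Ce^T$. Hence
$$
u^\circ(t,x)\,\PP^u(\Omega)\le Ce^T\big(A\,\E[e^{-\mu X_T};\Omega]+A'\big).
$$
Under the density $e^{-\mu(X_T-x)-\mu^2T}$, the process $X_s-x+2\mu s$ is a Brownian motion with variance $2s$. Thus $\E[e^{-\mu X_T};\Omega]\le2e^{-\mu x+\mu^2T-\ep^2T/4}$. Finally $1+\mu^2=\mu c(\mu)$.
\end{proof}

\section{Traveling fronts. A Liouville theorem.}\label{s:liouville}

Throughout this section $U$ is a monotone front of speed $c\ge2$. We write $\gamma=\gamma_c$ and $p(\xi)=\int U(\xi,y)\varphi(y)\,dy$. Our goal is the following theorem, which assumes only an upper bound on the axis $y=0$.

\begin{theorem}\label{liouville}
Let $v$ be a positive entire solution such that, for some constant $C$,
\begin{equation}\label{trapped}
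v^\circ(t,x)\le C\,U^\circ(x-ct)\qquad\text{for }t\le0,\ x\in\R .
\end{equation}
Then $v(t,x,y)=U(x-ct+h,y)$ for some $h\in\R$.
\end{theorem}

The proof uses three lemmas. The first contains all that we need about the tail of $U$.

\begin{lemma}\label{tail}
One has $C^{-1}\ov U\le p\le C\un U$ and $0\le-p'/p\le\gamma$ on $\R$, and $-p'/p\to\gamma$ at $+\infty$. In particular, for $0<\mu<\gamma$, $\ov U(\xi)\le C_\mu e^{-\mu\xi}$ on $\R$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{H2}. By \eqref{eqP},
\begin{equation}\label{eqp}
p''+cp'+p=b_Up,\qquad b_U=\frac1p\int a(U)U\varphi\,dy,\qquad 0<b_U\le a(\ov U).
\end{equation}
The functions $p$ and $p'$ are bounded, and $(e^{\xi/\gamma}(p'+\gamma p))'=e^{\xi/\gamma}b_Up>0$. Integrating from $-\infty$ gives $p'+\gamma p>0$. So $\nu=-p'/p$ lies in $[0,\gamma]$, and
$$
\nu'=(\gamma-\nu)(\gamma^{-1}-\nu)-b_U\ge(\gamma-\nu)^2-b_U .
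$$
Since $b_U\to0$ at $+\infty$, this forces $\nu\to\gamma$.
\end{proof}

The second lemma is a comparison principle of Phragm\'en-Lindel\"of type.

\begin{lemma}\label{PL}
Let $v_1,v_2$ be entire solutions. Assume that there are $\xi_n\to+\infty$ and positive numbers $\ep_n\to0$ such that
$$
(v_1-v_2)(t,ct+\xi_n,y)\le\ep_n\,p(\xi_n)\qquad\text{for all }t\le0\text{ and }y\in\R^{N-1}.
$$
Then $v_1\le v_2$.
\end{lemma}

\begin{proof}
Fix $h>0$, and set $U_h=U(\cdot+h,\cdot)$, $u=U_h(x-ct,y)$ and $w=(v_1-v_2-u)^+$. Fix $(t,x,y)$ with $t\le0$, a ball $B\ni y$, and $n$ such that $\xi=x-ct<\xi_n$. Let $\tau_n$ be the first time at which $X_s-c(t-s)=\xi_n$.

We first show that $\PP^u(\tau_n>T)\to0$ as $T\to\infty$. Let $\mathcal K_T$ be the Feynman-Kac semigroup of $\Delta+c\partial_\xi+r(U_h)-q$ in $\{\xi<\xi_n\}$, with killing at the boundary. It is symmetric for the measure $e^{c\xi}d\xi\,dy$, whose scalar product we denote by $\langle\cdot,\cdot\rangle$. We have $\mathcal K_TU_h=U_h\,\PP^u(\tau_n>T)$. As $T\to\infty$, this decreases to a function $\psi$ with $0\le\psi\le U_h$ and $\mathcal K_1\psi=\psi$. Since $c>0$ and $U_h\le V$, the function $U_h$ is square integrable on $\{\xi<\xi_n\}$ for this measure. Therefore
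$$
\langle\psi,U_h-\mathcal K_1U_h\rangle=\langle\psi-\mathcal K_1\psi,U_h\rangle=0 .
$$
But $U_h-\mathcal K_1U_h=U_h\,\PP^u(\tau_n\le1)>0$. So $\psi=0$ almost everywhere, and then $\psi=\mathcal K_1\psi=0$ everywhere.

Now apply \eqref{sub} with $\tau=\min(\tau_n,T)$. As $w\le1$ and $U$ is monotone,
$$
\frac wu(t,x,y)\le C_1\,\frac{\ep_np(\xi_n)+\PP^u(\tau_n>T)}{\un U(\xi_n+h)} .
$$
By Lemma~\ref{tail}, $\un U(\xi_n+h)\ge C^{-1}e^{-\gamma h}p(\xi_n)$. Letting $T\to\infty$ and then $n\to\infty$, we find $w(t,x,y)=0$. Thus $v_1\le v_2+U(x-ct+h,y)$ for $t\le0$. Letting $h\to+\infty$ gives $v_1\le v_2$ for $t\le0$, and hence for all $t$.
\end{proof}

In the third lemma and below, $\tilde v(t,\xi,y)=v(t,ct+\xi,y)$.

\begin{lemma}\label{edge}
Let $v$ be an entire solution satisfying \eqref{trapped}, and let $t_n\le0$ and $\xi_n\to+\infty$. There are a subsequence and a constant $A\ge0$ such that, for every $t\le0$,
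$$
\tilde v(t_n+t,\xi_n,\cdot)/p(\xi_n)\longrightarrow A\varphi\qquad\text{uniformly in }\R^{N-1}.
$$
\end{lemma}

\begin{proof}
Let $v_n(t,\xi,y)=\tilde v(t_n+t,\xi_n+\xi,y)/p(\xi_n)$ for $t\le0$. By \eqref{H2} and Lemma~\ref{tail},
$$
v_n\le C\,\frac{p(\xi_n+\xi)}{p(\xi_n)}\le Ce^{\gamma|\xi|},\qquad \frac{p(\xi_n+\xi)}{p(\xi_n)}\to e^{-\gamma\xi}.
$$
A subsequence converges locally uniformly, and uniformly in $y$ by \eqref{ydecay}, to a function $e^{-\gamma\xi}z$ with $z\ge0$ bounded. Since $a(p(\xi_n)v_n)\to0$ pointwise, dominated convergence in Duhamel's formula gives
$$
z(t)=e^{T(\partial_{\xi\xi}+(c-2\gamma)\partial_\xi)}\,e^{-TH}\,z(t-T)\qquad(t\le0,\ T>0).
$$
We let $T\to\infty$ in this identity three times. By \eqref{semigroup}, $z\le C\varphi$, so $z(t,\xi,\cdot)$ is bounded in $L^2(\R^{N-1})$. By the spectral gap of $H$, its component orthogonal to $\varphi$ vanishes. By the gradient estimate for the heat kernel, $|\partial_\xi z|\le CT^{-1/2}$, so $z$ does not depend on $\xi$. The identity then shows that $z=A\varphi$ with $A$ independent of $t$.
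\end{proof}

\begin{proof}[Proof of Theorem~\ref{liouville}]
Let $\sigma>0$. As the constant in Lemma~\ref{edge} does not depend on $t$,
$$
\sup_{t\le0,\ y}|\tilde v(t,\xi,y)-\tilde v(t-\sigma,\xi,y)|=o(p(\xi))\qquad\text{as }\xi\to+\infty .
$$
Lemma~\ref{PL}, applied in both orders to $v$ and $v(t-\sigma,x-c\sigma,y)$, shows that these solutions coincide. So $\tilde v=\tilde v(\xi,y)$ is independent of time.

By Lemma~\ref{edge}, $\tilde v(\xi_n,\cdot)/p(\xi_n)\to A\varphi$ uniformly along some sequence $\xi_n\to+\infty$. We have $A>0$, since otherwise Lemma~\ref{PL} with $v_2=0$ would give $v=0$. Lemma~\ref{edge} also applies to the front itself, and then its constant is $1$ by the definition of $p$. Hence $U(\xi+h,\cdot)/p(\xi)\to e^{-\gamma h}\varphi$ uniformly as $\xi\to+\infty$. Choose $h$ with $e^{-\gamma h}=A$, and apply Lemma~\ref{PL} in both orders to $v$ and $U(x-ct+h,y)$.
\end{proof}

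\section{The case of a general initial datum. Speed of spreading.}\label{s:speed}

In this section we fix $c\ge2$, $\gamma=\gamma_c$ and $\theta\in(0,V(0))$, and we prove one part of Theorem~\ref{thmCV}.

\begin{theorem}\label{speed}
Properties (b) and (c) are equivalent. In particular (b) does not depend on $\theta$.
\end{theorem}

Since $P_0$ is bounded, the inequality $\limsup_{x\to+\infty} x^{-1}\ln J(x)\le-\gamma$ is equivalent to
\begin{equation}\label{moments}
\int_\R e^{\mu x}P_0(x)\,dx<\infty\qquad\text{for all }\mu\in(0,\gamma).
\end{equation}
The upper bound in \eqref{heat} can be written as
\begin{equation}\label{tilt}
P(t,x)\le e^{-\mu(x-c(\mu)t)}\int_\R G_t(x-2\mu t-x')\,e^{\mu x'}P_0(x')\,dx' .
\end{equation}
So \eqref{moments} and \eqref{H1} imply, for $0<\mu<\gamma$,
\begin{equation}\label{upper}
\ov u(t,x)\le C_\mu e^{-\mu(x-c(\mu)t)}+Ce^{-2t}\qquad(t\ge1,\ x\in\R).
\end{equation}
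Lower bounds come from the next lemma. It uses compactly supported sub-solutions of the same kind as those in \cite[Section 4]{BC}.

\begin{lemma}\label{seed}
Let $\mu\in(0,1)$ and $\ep>0$, and set $t_x=\mu x/(1-\mu^2)$. If $x$ is large enough and $\int_x^{x+1}P_0\ge e^{-\mu x}$, then $m_\theta(t)\ge c(\mu)t_x$ for all $t\ge(1+\ep)t_x$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small and $\beta=1-\mu^2-2\delta>0$. Choose $R$ so large that the principal Dirichlet eigenvalue of $-\partial_{\xi\xi}+H$ in $(-R,R)\times\{|y|<R\}$ is at most $\delta$. Let $\chi(\xi,y)$ be $e^{-\mu\xi}$ times the positive eigenfunction, extended by $0$ and normalized by $\max\chi=1$. Choose $s_\delta\in(0,1)$ with $a(s_\delta)\le\delta$ and $s_\delta\chi<V$. Where it is positive, the function
$$
w(s,x',y)=Ae^{\beta s}\chi(x'-x-2\mu s,y)
$$
satisfies $\partial_sw-\partial_{x'x'}w+Hw\le(1-\delta)w$. It is therefore a sub-solution as long as $Ae^{\beta s}\le s_\delta$.

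Let $t_1=\delta t_x$. For large $x$, the lower bound in \eqref{heat} gives
$$
\ov u(t_1,x')\ge P(t_1,x')/\|\varphi\|_{L^1}\ge e^{-\mu x-(K_0+1)t_1}\qquad\text{for }|x'-x|\le R .
$$
Apply \eqref{H1} with $B=\{|y|<R\}$ and $M=\delta^{-1}+K_0+2$. As $\mu x\le t_1/\delta$, the remainder $Ce^{-Mt_1}$ is negligible, and for large $x$ we get
$$
\un u(t_1,x')\ge A:=e^{-\mu x-(K_0+2)t_1}\qquad\text{for }|x'-x|\le R .
$$
Define $t_2$ by $Ae^{\beta t_2}=s_\delta$. By comparison, $u(t_1+t_2,x',y)\ge s_\delta\chi(x'-x-2\mu t_2,y)$. Theorem~\ref{known}(iii) gives $T_\delta$, independent of $x$, such that $m_\theta(t)\ge x+2\mu t_2$ for $t\ge t_1+t_2+T_\delta$. Finally
$$
\lim_{x\to\infty}\frac{t_2}{t_x}=\frac{1-\mu^2+(K_0+2)\delta}{1-\mu^2-2\delta}.
$$
If $\delta$ is small and $x$ is large, then $t_2\ge t_x$ and $t_1+t_2+T_\delta\le(1+\ep)t_x$. Since $x+2\mu t_x=c(\mu)t_x$, the lemma follows.
\end{proof}

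\begin{proof}[Proof of Theorem~\ref{speed}]
Assume (c). Then \eqref{upper} holds, and letting $\mu\uparrow\gamma$ gives $\limsup m_\theta(t)/t\le c$. If $c=2$, Theorem~\ref{known}(iii) and the comparison principle give the lower bound.

If $c>2$, take $\mu\in(\gamma,1)$ and $\ep\in(0,1)$. For large $t$, define $\bar x$ by $(1+\ep)t_{\bar x}=t$. By (c), the integral of $P_0$ over $[(1-\ep)\bar x,\bar x]$ is $e^{-(\gamma+o(1))(1-\ep)\bar x}$. So some $x$ in this interval satisfies $\int_x^{x+1}P_0\ge e^{-\mu x}$. Lemma~\ref{seed} gives $m_\theta(t)\ge c(\mu)\frac{1-\ep}{1+\ep}t$. Letting $\ep\to0$ and $\mu\downarrow\gamma$ proves (b).

Assume now (b). If \eqref{moments} failed, there would be $\mu\in(0,\gamma)$ and arbitrarily large $x$ with $\int_x^{x+1}P_0\ge e^{-\mu x}$. Lemma~\ref{seed} would give $\limsup m_\theta(t)/t\ge c(\mu)>c$. Hence \eqref{moments} holds, which is (c) when $c=2$.

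Let $c>2$ and suppose that (c) fails. Then $J(x_n)\le e^{-(\gamma+3\delta)x_n}$ for some $\delta>0$ and $x_n\to+\infty$. Since $c-2\gamma>0$, we may define $t_n$ by $(c-2\gamma)t_n=(1+\delta)x_n$. For $\mu<\gamma$ close to $\gamma$ and $n$ large, the point $m_\theta(t_n)-2\mu t_n$ is within $\delta x_n/2$ of $(1+\delta)x_n$. We apply \eqref{tilt} at $(t_n,m_\theta(t_n))$. The part of the integral over $[x_n,(1+2\delta)x_n]$ is at most $e^{\gamma(1+2\delta)x_n}J(x_n)\le e^{-\delta x_n}$. By \eqref{moments}, the rest is at most $C_\mu e^{-\delta^2x_n^2/(16t_n)}$. Thus, with $\delta'>0$ independent of $\mu$,
$$
P(t_n,m_\theta(t_n))\le C_\mu\exp\Big(\big(\mu(c(\mu)-c)-\delta'+o(1)\big)t_n\Big).
$$
This tends to $0$ if $\mu$ is close enough to $\gamma$. As $u^\circ(t_n,m_\theta(t_n))=\theta$, we contradict \eqref{H1}.
\end{proof}

\section{The case of a general initial datum. Convergence to a front.}\label{s:cv}

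In this section we prove Theorems~\ref{thmU} and~\ref{thmCV}. Fix $c\ge2$ and $\gamma=\gamma_c$. We first choose a reference front, independent of the initial datum. Take monotone fronts of speeds $c_j\downarrow c$, with $c_j>c$, all equal to $V(0)/2$ at the origin. A subsequence converges locally uniformly to a function $U\le V$, non-increasing in $x$, such that $U(x-ct,y)$ solves \eqref{main}. By Theorem~\ref{known}(i), its limits at $-\infty$ and $+\infty$ are $V$ and $0$. They are uniform because $V$ vanishes at infinity. So $U$ is a monotone front of speed $c$. For $0<\theta<V(0)$, we define $\xi_\theta$ by $U^\circ(\xi_\theta)=\theta$.

\subsection{Steepness of the limits}

\begin{proposition}\label{limits}
Let $u$ satisfy (b). There is $\kappa\in(0,\kappa_0]$ with the following property. Assume that $t_n\to\infty$, $x_n/t_n\to c$, and that $u(t_n+t,x_n+x,y)$ converges locally uniformly to a positive entire solution $v$. Then, for every $t\in\R$:
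\begin{itemize}
\item[(i)] $v^\circ(t,\cdot)$ is $\kappa$-steeper than $U^\circ$;
\item[(ii)] $W^\circ$ is $\kappa$-steeper than $v^\circ(t,\cdot)$, for every monotone front $W$ with speed in $[2,c)$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{heat}, there is $M_0$ such that $\ov u(t,x)\ge e^{-M_0t}$ for $|x|\le2(c+1)t$ and large $t$. Taking $M>M_0$ in \eqref{H1}, we find $\Lambda\ge C_0$ such that
\begin{equation}\label{cone}
\ov u(t,x)\le\Lambda\,\un u(t,x)\qquad\text{for }|x|\le2(c+1)t\text{ and large }t .
\end{equation}
We set $\kappa=1/(C_1\Lambda)$. Replacing $t_n$ by $t_n+t$, we need only treat $t=0$.

Let $W$ be a monotone front of speed $c'\ne c$, and let $\gamma'=\gamma_{c'}$. Fix $\zeta,\zeta',h\in\R$, and put
$$
T_n=t_n/2,\qquad w_n(t,x,y)=W\big(x-x_n-c'(t-t_n)+h,y\big).
$$
For large $n$ we have $u\le1$ on $[T_n,t_n]$. We apply Proposition~\ref{crossing} on this interval to $u$ and $w_n$, with $X$ starting from $x_n+\zeta$ and $X'$ from $x_n+\zeta'$. We claim that, in probability,
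\begin{equation}\label{LLN}
\frac1{T_n}\sup_{s\le T_n}|X_s-x_n+2\gamma s|\to0,\qquad
\frac1{T_n}\sup_{s\le T_n}|X'_s-x_n+2\gamma's|\to0 .
\end{equation}

By Theorem~\ref{speed}, \eqref{upper} holds. So Lemma~\ref{drift} applies to $u$ with any $\mu\in(0,\gamma)$, $A=C_\mu e^{\mu c(\mu)T_n}$ and $A'=Ce^{-2T_n}$. Since $u^\circ(t_n,x_n+\zeta)\to v^\circ(0,\zeta)>0$, its right-hand side is at most
$$
C\exp\Big(\big(2\mu(c(\mu)-c)-\ep^2/4+o(1)\big)T_n\Big)+Ce^{-T_n}.
$$
For each $\ep>0$, this tends to $0$ whenever $\mu$ is close enough to $\gamma$. This proves the first limit. For $w_n$, Lemma~\ref{tail} allows us to take $\mu\in(0,\gamma')$, $A=C_\mu e^{\mu(x_n-c'T_n-h)}$ and $A'=0$. The right-hand side is then at most $C\exp\big((\mu(c(\mu)-c')-\ep^2/4)T_n\big)$, and the second limit follows in the same way.

Suppose that $(\zeta-\zeta')(\gamma-\gamma')>0$. By \eqref{LLN}, with probability tending to $1$, the paths exchange their order and $(t_n-s,X_s)$ stays in the region of \eqref{cone}. On that event $D\ge1/\Lambda$. Letting $n\to\infty$ in Proposition~\ref{crossing}, we obtain
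$$
\frac{W^\circ(\zeta+h)}{v^\circ(0,\zeta)}+\frac{v^\circ(0,\zeta')}{W^\circ(\zeta'+h)}\ge\kappa .
$$
If $c'<c$, then $\gamma'>\gamma$, so this holds for $\zeta<\zeta'$, which is (ii). If $c'>c$, it holds for $\zeta'<\zeta$, and $v^\circ(0,\cdot)$ is $\kappa$-steeper than $W^\circ$. As $\kappa$ does not depend on $W$, passing to the limit along the fronts that define $U$ gives (i).
\end{proof}

\subsection{Local convergence and uniqueness of the front}

\begin{proposition}\label{local}
Let $u$ satisfy (b), and let $0<\theta<\kappa V(0)/2$. Then $u(t,m_\theta(t)+x,y)\to U(x+\xi_\theta,y)$ locally uniformly as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $t_n\to\infty$ and $x_n=m_\theta(t_n)$. By Theorem~\ref{speed}, $x_n/t_n\to c$. Along a subsequence, $u(t_n+t,x_n+x,y)$ converges to an entire solution $v$ with $v^\circ(0,0)=\theta$, and $v$ is positive. It suffices to prove \eqref{trapped} for a translate of $U$. Indeed Theorem~\ref{liouville} then gives $v=U(x-ct+\xi_\theta,y)$.

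Let $\bar\xi=\xi_{2\theta/\kappa}$ and $\delta=\kappa^2\theta/4$. Proposition~\ref{limits}(i) has two consequences, valid at every time $t$:
\begin{align}
v^\circ(t,\zeta)\le\theta\quad&\Longrightarrow\quad v^\circ(t,x)\le\tfrac2\kappa\,U^\circ(x-\zeta+\bar\xi)\ \text{ for }x>\zeta,\label{right}\\
v^\circ(t,\zeta)=\theta\quad&\Longrightarrow\quad v^\circ(t,x)\ge\delta\ \text{ for }x\le\zeta.\label{left}
\end{align}
For \eqref{right}, use the translate of $U^\circ$ equal to $2\theta/\kappa$ at $\zeta$. For \eqref{left}, use the translate equal to $\kappa\theta/2$ at $\zeta$, and the monotonicity of $U$. In particular $v^\circ(0,x)\to0$ as $x\to+\infty$.

Fix $t<0$. There is $\zeta$ such that $v^\circ(t,\zeta)=\theta$. Indeed, if $v^\circ(t,\cdot)<\theta$ everywhere, letting $\zeta\to-\infty$ in \eqref{right} gives $v^\circ(t,\cdot)=0$. If $v^\circ(t,\cdot)>\theta$ everywhere, Corollary~\ref{future} with the entire solution $V$ gives $\inf v^\circ(0,\cdot)>0$. Both are impossible. We claim that
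\begin{equation}\label{past}
\zeta\le ct+L,
\end{equation}
with $L$ independent of $t$.

If $c=2$, let $w=u_\star$ and $c'=2$. If $c>2$, let $w(T,x,y)=W(x-c'T,y)$, where $W$ is a monotone front of any speed $c'\in[2,c)$. For large $T$, let $n(T)$ be the largest point at which $w^\circ(T,\cdot)=\kappa\theta/2$. Then $n(T)/T\to c'$; for the step solution this follows from Theorem~\ref{speed}. By Corollary~\ref{step} or Proposition~\ref{limits}(ii), $w^\circ(T,\cdot)$ is $\kappa$-steeper than $v^\circ(t,\cdot)$. Hence $v^\circ(t,\zeta+x)\ge\frac\kappa2w^\circ(T,n(T)+x)$ for $x>0$. Together with \eqref{left} and $w\le1$, this gives
$$
v^\circ(t,\zeta+x)\ge\delta\,w^\circ(T,n(T)+x)\qquad\text{for all }x\in\R .
$$
Apply Corollary~\ref{future} over a time $|t|$, and evaluate at $x=n(T+|t|)-n(T)$:
$$
v^\circ\big(0,\zeta+n(T+|t|)-n(T)\big)\ge\delta\kappa\theta/(2C_0^2C_1).
$$
Since $v^\circ(0,+\infty)=0$, we get $\zeta+n(T+|t|)-n(T)\le L$, where $L$ is independent of $t$, $T$ and $c'$. Average this inequality over $T=T_0+j|t|$ for $0\le j<k$, and let $k\to\infty$. This yields $\zeta+c'|t|\le L$. Letting $c'\uparrow c$ if $c>2$, we obtain \eqref{past}.

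By \eqref{right} for $x>\zeta$, and by $v\le1$ for $x\le\zeta$, we have $v^\circ(t,x)\le CU^\circ(x-\zeta+\bar\xi)$ on $\R$, with $C$ independent of $t$. By \eqref{past}, $v^\circ(t,x)\le CU^\circ(x-ct-L+\bar\xi)$. This holds for all $t<0$, and for $t=0$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmU}]
Let $\widetilde U$ be any front of speed $c$. For the solution $\widetilde U(x-ct,y)$, the difference $m_\theta(t)-ct$ is a finite constant, so (b) holds. Proposition~\ref{local} shows that $\widetilde U$ is a translate of $U$. In particular $U=U_c$.
\end{proof}

\subsection{Uniform convergence}

Both remaining implications of Theorem~\ref{thmCV} use the following observation.

\begin{lemma}\label{increments}
Assume that, for some function $m$ and every $L>0$,
\begin{equation}\label{half}
\lim_{t\to\infty}\ \sup_{x\ge m(t)-L,\ y}|u(t,x,y)-U(x-m(t),y)|=0 .
\end{equation}
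Then $m(t+s)-m(t)\to cs$ locally uniformly in $s\ge0$, and (b) holds.
\end{lemma}

\begin{proof}
Let $d_t(s,x)=\sup_y|u(t+s,m(t)+x,y)-U(x-cs,y)|$. As $f$ is locally Lipschitz, $d_t(s,\cdot)\le e^{Cs}G_s*d_t(0,\cdot)$. So $d_t(s,x)\to0$ uniformly for $s$ bounded and $x$ bounded from below. Since $U^\circ$ is strictly decreasing, $m_\theta(t+s)=m(t)+cs+\xi_\theta+o(1)$, locally uniformly in $s\ge0$. The case $s=0$, applied at time $t+s$, gives $m_\theta(t+s)=m(t+s)+\xi_\theta+o(1)$. Both assertions follow.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmCV}]
Assume (a). By \eqref{hair}, $u(t,0,0)\to V(0)$, so $m(t)\to+\infty$. Then \eqref{half} holds, and Lemma~\ref{increments} gives (b).

Assume (b). Fix a level $\theta<\kappa V(0)/2$ and set $m(t)=m_\theta(t)-\xi_\theta$. By Proposition~\ref{local} and \eqref{ydecay}, $u(t,m(t)+x,y)\to U(x,y)$ uniformly for bounded $x$ and all $y$. For $0<\theta'<\theta$, Proposition~\ref{local} at level $\theta'$ shows that $m_{\theta'}(t)-m(t)\to\xi_{\theta'}$. For $x\ge m_{\theta'}(t)$, Corollary~\ref{harnack} bounds both $\ov u(t,x)$ and $\ov U(x-m(t))$ by $C\theta'+o(1)$. As $\theta'$ is arbitrary, \eqref{half} holds.

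It remains to treat the region behind the front. By \eqref{half} and Lemma~\ref{increments}, there are $s_0$ and a continuous, compactly supported datum $\psi<V$ such that, for $s\ge s_0$, we have $|m(s+1)-m(s)|\le c+1$ and
$$
u(s,x,y)\ge\psi(x-x_0,y)\qquad\text{whenever }|x_0-m(s)|\le c+1 .
$$
We may also assume that $x_1=\sup_{[s_0,s_0+1]}m$ is finite. Given $\ep>0$, Theorem~\ref{known}(iii) gives $T$ such that the solution issued from $\psi$ exceeds $V-\ep$ on $\{x=0\}$ at all times after $T$.

For large $t$, every $x_0\in[x_1,m(t-T)]$ lies within $c+1$ of some $m(s)$ with $s\in[s_0,t-T]$. Hence $u(t,x_0,\cdot)\ge V-\ep$. Moreover $m(t-T)\ge m(t)-cT-1$. Using \eqref{hair} on $[0,x_1]$ and for the upper bound, we get $|u-V|\le\ep$ for $0\le x\le m(t)-cT-1$ and large $t$. Choose $L\ge cT+1$ such that $|U(\xi,\cdot)-V|\le\ep$ for $\xi\le-L$. Then $|u-U(x-m(t),y)|\le2\ep$ for $0\le x\le m(t)-L$, and \eqref{half} completes the proof of (a).
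\end{proof}

\section{The case of a localized initial datum. Position of the front.}\label{s:position}

In this section we prove Theorem~\ref{thmB}. As in \cite{HNRR1,NRR}, we compare the leading edge with the heat equation on a half-line. Since the limiting shape is already known, Duhamel's formula suffices for the matching, and this leads to the sharp condition \eqref{dini}.

After a translation, $u_0=0$ for $x\ge0$. Let $U=U_{c^*}$, $p=\int U\varphi\,dy$, and
$$
\ell(t)=\tfrac32\ln t,\qquad d(t)=m(t)-2t+\ell(t),\qquad z(t,\xi)=e^\xi P(t,2t+\xi).
$$
By \eqref{eqP}, $\partial_tz=\partial_{\xi\xi}z-bz$, where $b$ is now written in the variables $(t,\xi)$. By \eqref{heat}, $z$ has Gaussian decay as $\xi\to+\infty$, which justifies the integrations by parts below. Theorem~\ref{thmCV} gives, for each $\eta\in\R$,
\begin{equation}\label{match}
t^{3/2}z(t,\eta-\ell(t))=e^\eta p(\eta-d(t))+o(1)\qquad\text{as }t\to\infty .
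\end{equation}

\subsection{An upper bound. Necessity of the integral condition.}

We use a classical one-dimensional estimate. Let $F$ be smooth and concave on $[0,1]$, positive on $(0,1)$, with $F(s)=s$ on $[0,1/2]$ and $F(1)=0$. The solution of $\partial_tw=\partial_{xx}w+F(w)$ with datum $\one_{\{x\le0\}}$ satisfies
$$
w(t,2t-\ell(t)+\eta)\le C(1+\eta^+)e^{-\eta}\qquad(t\ge1,\ \eta\in\R).
$$
Indeed, the point where $w=1/2$ is $2t-\ell(t)+O(1)$ \cite{B83,HNRR1}. To its right, $w$ lies below the minimal front through the same point \cite{KPP}, and that front is $O(\eta e^{-\eta})$ at $+\infty$ \cite{B83}. Since $P/(2\sup P)$ is a sub-solution of this problem,
\begin{equation}\label{zbound}
z(t,\eta-\ell(t))\le Ct^{-3/2}(1+\eta^+)\qquad(t\ge1,\ \eta\in\R).
\end{equation}
By \eqref{match} and $p(-\infty)>0$, it follows that $d(t)$ is bounded from above as $t\to\infty$.

Suppose that $d(t)$ does not tend to $-\infty$. It then has a finite limit point, and \eqref{match} and \eqref{zbound} show that $\Phi(\xi)=e^\xi p(\xi)$ is $O(\xi)$ at $+\infty$. By Lemma~\ref{tail} and \eqref{eqp}, $\Phi'\ge0$ and $\Phi''=b_U\Phi>0$. So $\Phi'$ has a finite positive limit, and $\int_0^\infty\xi\,b_U(\xi)\,d\xi<\infty$. By Lemma~\ref{tail} again, there is $k>0$ such that
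$$
b_U(\xi)\ge a(\un U(\xi))\,\frac{\un U(\xi)}{p(\xi)}\int_B\varphi\ \ge\ k\,a(ke^{-\xi})\qquad(\xi\ge0).
$$
Thus $\int_0^\infty\xi\,a(ke^{-\xi})\,d\xi<\infty$, which is \eqref{dini}. This proves the last assertion of Theorem~\ref{thmB}.

\subsection{Convergence of the shift}

From now on \eqref{dini} holds. Fix $t_0\ge1$ such that $u\le1$ for $t\ge t_0$. We have
$$
\ov u(t,2t-\ell(t)+\eta)\le Ce^{-\eta/2}\qquad(t\ge t_0,\ \eta\in\R).
$$
This is clear for $\eta\le0$. For $0\le\eta\le t$ it follows from \eqref{H1} and \eqref{zbound}. For $\eta\ge t$ it follows from $\ov u(t,x)\le Ce^{2t-x}$, which is a consequence of $u_0\le Ce^{-x}$ and \eqref{semigroup}. Therefore
\begin{equation}\label{bbound}
b(t,\eta-\ell(t))\le\beta(\eta):=a\big(\min(1,Ce^{-\eta/2})\big)\qquad(t\ge t_0).
\end{equation}
The function $\beta$ is non-increasing, and $\int_0^\infty(1+\eta)\beta(\eta)\,d\eta<\infty$ by \eqref{dini}.

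\begin{lemma}\label{moment}
There is $Z\in(0,\infty)$ such that
$$
\int_0^\infty2^{3/2}\,\xi\,e^{-\xi^2/2t}\,z(t/2,\xi)\,d\xi\longrightarrow Z\qquad\text{as }t\to\infty .
$$
\end{lemma}

\begin{proof}
For the test functions $\Psi(s,\xi)$ used below, which vanish at $\xi=0$,
\begin{equation}\label{test}
\frac d{ds}\int_0^\infty\Psi z\,d\xi=\partial_\xi\Psi(s,0)\,z(s,0)+\int_0^\infty(\partial_s\Psi+\partial_{\xi\xi}\Psi-b\Psi)\,z\,d\xi .
\end{equation}
First take $\Psi=\xi$. By \eqref{zbound}, $z(\cdot,0)$ is integrable on $(t_0,\infty)$. Hence $\int_{t_0}^\infty\!\int_0^\infty\xi bz<\infty$, and $\int_0^\infty\xi z(s,\xi)\,d\xi$ converges to
$$
Z=\int_0^\infty\xi z(t_0,\xi)\,d\xi+\int_{t_0}^\infty z(s,0)\,ds-\int_{t_0}^\infty\!\!\int_0^\infty\xi\,b\,z\,d\xi\,ds .
$$

Next let $\Psi(\xi)$ solve $\Psi''=\beta\Psi$ with $\Psi(0)=0$ and $\Psi'(0)=1$. By convexity $\Psi\le\xi\Psi'$, so $\Psi'\le\exp\int_0^\infty\xi\beta$ and $\Psi\le C\xi$. Since $b(s,\xi)\le\beta(\xi)$, \eqref{test} shows that the positive quantity $\int_0^\infty\Psi z$ is non-decreasing. Hence $Z>0$.

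Finally take
$$
\Psi(s,\xi)=\xi\Big(\frac t{t-s}\Big)^{3/2}e^{-\xi^2/4(t-s)},\qquad t_0\le s\le t/2 .
$$
It solves $\partial_s\Psi+\partial_{\xi\xi}\Psi=0$. Both $\Psi/\xi$ and $\partial_\xi\Psi(s,0)$ lie in $[0,2^{3/2}]$ and tend to $1$ pointwise as $t\to\infty$. Integrating \eqref{test} over $[t_0,t/2]$ and using dominated convergence proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmB}]
Let $G^D_s(\eta,\eta')=G_s(\eta-\eta')-G_s(\eta+\eta')$ be the Dirichlet heat kernel of the half-line. It satisfies $\int_0^\infty G_s^D\,ds=\min(\eta,\eta')$. Fix $\eta>0$, and write Duhamel's formula for $z$ in $(t/2,t)\times(-\ell(t),\infty)$ at the point $(t,\eta-\ell(t))$.

For $t/2\le s\le t$ we have $0\le\ell(t)-\ell(s)<2$. So \eqref{zbound} and \eqref{bbound} bound the boundary term and the source term together by $t^{-3/2}\omega(\eta)$, where
$$
\omega(\eta)=C+C\int_0^\infty\min(\eta,\eta')\,(1+\eta')\,\beta(\eta'-2)\,d\eta' .
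$$
By dominated convergence, $\omega(\eta)=o(\eta)$ as $\eta\to\infty$.

The term coming from time $t/2$, multiplied by $t^{3/2}$, equals
$$
\int_{-\ell(t)/\sqrt t}^\infty\Big[t\,G^D_{t/2}\big(\eta,\sqrt t\,\zeta+\ell(t)\big)\Big]\,\Big[t\,z\big(t/2,\sqrt t\,\zeta\big)\Big]\,d\zeta .
$$
The first bracket tends to $\eta(4\pi)^{-1/2}\,2^{3/2}\zeta e^{-\zeta^2/2}$ for $\zeta>0$, and it is at most $C_\eta e^{-\zeta^2/4}$ for large $t$. The second is at most $C(1+|\zeta|)$ by \eqref{zbound}. We may therefore replace the first bracket by its limit, and the lower endpoint by $0$, with an error $o(1)$. By Lemma~\ref{moment}, the integral tends to $Z\eta/\sqrt{4\pi}$. In view of \eqref{match},
$$
\limsup_{t\to\infty}\Big|e^\eta p(\eta-d(t))-\frac{Z\eta}{\sqrt{4\pi}}\Big|\le\omega(\eta)\qquad\text{for all }\eta>0 .
$$
Since $Z>0$ and $\omega(\eta)=o(\eta)$, the function $d(t)$ cannot tend to $-\infty$ along a sequence. It is thus bounded for large $t$. If $d_\infty$ is a limit point, dividing by $\eta$ and letting $\eta\to\infty$ gives
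$$
e^{d_\infty}\lim_{\xi\to+\infty}\frac{e^\xi p(\xi)}{\xi}=\frac Z{\sqrt{4\pi}} .
$$
This determines $d_\infty$. Hence $d(t)$ converges, and Theorem~\ref{thmB} follows on returning to the original scale.
\end{proof}

\end{document}
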